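\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\zero}{\hat 0}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\YF}{\mathbb{YF}}
\newcommand{\DY}{\mathbb{DY}}
\newcommand{\tU}{\tilde U}
\newcommand{\tD}{\tilde D}
\newcommand{\tG}{\tilde G}
\DeclareMathOperator{\lo}{lo}
\DeclareMathOperator{\hi}{hi}

\title{M\"obius deformations and new differential lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Patrias and Pylyavskyy proved that the M\"obius construction turns Young's lattice, the shifted Young's lattice and the Young--Fibonacci lattice into dual filtered graphs, and asked for which dual graded graphs it does so. We give a counting condition, called balance, which is necessary and sufficient if the M\"obius function is taken with its signs, or if it alternates in sign. For lattices, trees and differential posets no assumption on signs is needed. (See the table below.) In particular, the M\"obius deformation of a differential poset is dual filtered exactly when the poset is a lattice, and this can be tested on three consecutive ranks at a time. For every $r\ge2$ we then construct an $r$-differential lattice that is not a product of Young and Fibonacci lattices.
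\end{abstract}

\maketitle

\begin{center}
\small
\begin{tabular}{|l|p{6.4cm}|l|}
\hline
Dual graded graph & The deformation is dual filtered iff & Reference\\
\hline
arbitrary, signs of $\mu$ kept & the graph is balanced & Theorem \ref{thm:main}\\
\hline
$\mu$ alternates in sign & the graph is balanced & Theorem \ref{thm:main}\\
\hline
$G_1,G_2$ join the same pairs & it is balanced and $\mu$ alternates & Proposition \ref{prop:same}\\
\hline
$G_2$ is a lattice & $G_2$ is simple, and $G_1,G_2$ join the same pairs & Theorem \ref{thm:lattice}\\
\hline
$G_1$ is a tree & the graph is balanced & Theorem \ref{thm:tree}\\
\hline
differential poset & the poset is a lattice & Theorem \ref{thm:diff}\\
\hline
\end{tabular}
\end{center}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Stanley's \emph{differential posets} \cite{St} and Fomin's \emph{dual graded graphs} \cite{F} carry up and down operators with $DU-UD=rI$. The \emph{dual filtered graphs} of Patrias and Pylyavskyy \cite{PP} are their $K$-theoretic counterpart, governed by
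\begin{equation}\label{eq:ore}
\tD\tU-\tU\tD=r(\tD+I).
\end{equation}

\subsection{The M\"obius construction}
Let $G$ be a dual graded graph, with up edges forming a graph $G_1$ and down edges forming a graph $G_2$. Let $\le$ be the order generated by $G_2$, and $\mu$ its M\"obius function. The \emph{M\"obius deformation} $\tG$ is obtained by attaching to each vertex one upward loop for each $G_1$-edge below it, and drawing $|\mu(x,y)|$ down edges from $y$ to $x$ whenever $x<y$.

The central results of \cite{PP} concern Young's lattice $\Y$, the shifted Young's lattice, and the Young--Fibonacci lattice $\YF$. For each of them a separate computation shows that $\tG$ satisfies \eqref{eq:ore} with $r=1$, and the deformed graph underlies an insertion algorithm of Hecke type. The same paper treats the binary tree, observes that the construction sometimes fails, and poses the problem of deciding when it works \cite[\S3.4]{PP}. Yeliussizov \cite[Theorem 9.7]{Ye} later explained the case of $\Y$ by M\"obius inversion from another deformation of $\Y$. Our first step applies his idea of inverting the down operator to an arbitrary graph.

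\subsection{Balanced graphs}
We call $G$ \emph{balanced} if $G_2$ has no multiple edges, every pair joined in $G_1$ is joined in $G_2$, and for all $x\not\le y$
\[
\#\{G_1\text{-edges } y\to y' \text{ with } x\le y'\}=\#\{G_1\text{-edges } x'\to x\text{ with } x'\le y\}.
\]
We say that $\mu$ \emph{alternates} if $(-1)^{\rho(y)-\rho(x)}\mu(x,y)\ge0$ for all $x\le y$, where $\rho$ is the rank. The \emph{signed} M\"obius deformation uses these numbers as weights in place of $|\mu(x,y)|$. Our standing conventions are in Section \ref{sec:dgg}.

\begin{theorem}\label{thm:main}
Let $G$ be an $r$-dual graded graph.
\begin{enumerate}
\item The signed M\"obius deformation satisfies \eqref{eq:ore} if and only if $G$ is balanced.
\item Any two of the following imply the third: $\tG$ is dual filtered; $G$ is balanced; $\mu$ alternates.
\item If $\le$ is a lattice order, or $G_1$ is a tree, or $G$ is a differential poset, then $\tG$ is dual filtered if and only if $G$ is balanced.
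\end{enumerate}
\end{theorem}

This accounts for all of the M\"obius deformations of \cite{PP}, positive and negative. It falls short of an answer for every graph in one respect: we have not ruled out an unbalanced graph whose M\"obius function does not alternate, but for which $\tG$ satisfies \eqref{eq:ore} all the same. See Problem \ref{prob}.

\subsection{Differential lattices}
For differential posets the answer takes a simple form. A \emph{double crown} is a triple of elements of equal rank, any two of which have a common lower cover and a common upper cover, these six covers being distinct. In other words, it consists of two hexagons of the Hasse diagram, one on top of the other.

\begin{theorem}\label{thm:diff}
For an $r$-differential poset $P$ the following are equivalent:
\begin{enumerate}
\item[(i)] the M\"obius deformation of $P$ is dual filtered;
\item[(ii)] $P$ is balanced;
\item[(iii)] $P$ is a lattice;
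\item[(iv)] $P$ has no double crown.
\end{enumerate}
\end{theorem}

Byrnes conjectured that an $r$-differential poset is a lattice exactly when it has no ``crown covering a crown'', a statement known for $r=1$ (\cite[Conjecture 6.6]{By}, as recorded in \cite[Problem 15]{W2}). With a crown understood as a hexagon between consecutive ranks, this is the equivalence of (iii) and (iv).

Byrnes also proved that $\Y$ and $\YF$ are the only $1$-differential lattices \cite[Theorem 1.3]{By}. So among the uncountably many $1$-differential posets \cite{Le}, the two treated in \cite{PP} are the only ones for which the construction works.

For larger $r$, the differential lattices that we know of in the literature are the products of copies of $\Y$ and of Stanley's Fibonacci lattices $\YF_k=Z(k)$; see Worley's recent catalogue \cite[\S2.3]{W1}. It is natural to expect that there are no others. This would settle Stanley's classification problem \cite[\S6, Problem 1]{St} for lattices, and turn Theorem \ref{thm:diff} into an explicit list. The expectation fails for every $r$ not covered by Byrnes's theorem.

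\begin{theorem}\label{thm:new}
For every $r\ge2$ there is an $r$-differential lattice $\DY_r$ which is not a product of two nontrivial lattices and is not isomorphic to $\YF_r$. Its rank generating function is
\[
\prod_{i\ge1}\frac{1}{(1-rt^{2i-1})(1-t^{2i})},
\]
and its M\"obius deformation is dual filtered.
\end{theorem}

A second new family, for $r=1+q+\dots+q^{n-1}$ with $q$ a prime power and $n\ge2$, comes from chains of modules over a discrete valuation ring.

\subsection{Synopsis of the paper}
In Section \ref{sec:dgg} we fix notation. In Section \ref{sec:bal} we prove parts (1) and (2) of Theorem \ref{thm:main}. In Section \ref{sec:lt} we treat lattices and trees, and in Section \ref{sec:diff} differential posets; together these give part (3). In Section \ref{sec:DY} we construct $\DY_r$. In Section \ref{sec:other} we construct the second family and return to the examples of \cite{PP}. In Section \ref{sec:enum} we derive an identity valid in every balanced graph.

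\section{Dual graded graphs and their deformations}\label{sec:dgg}

\subsection{Dual graded graphs}
Let $P=\bigsqcup_{n\ge0}P_n$, with each $P_n$ finite and $P_0=\{\zero\}$, and put $\rho(x)=n$ for $x\in P_n$. Let $G_1,G_2$ be multigraphs on $P$ whose edges join consecutive ranks. Write $a_i(x,y)$ for the number of edges of $G_i$ from $x$ up to $y$, so that $a_i(x,y)=0$ unless $\rho(y)=\rho(x)+1$. We assume throughout that both graphs have a zero: every vertex other than $\zero$ has an edge below it in $G_1$, and also in $G_2$. Define operators on $\mathbb{Q}P$ by
\[
Ux=\sum_y a_1(x,y)\,y,\qquad Dy=\sum_x a_2(x,y)\,x .
\]
The pair $G=(G_1,G_2)$ is \emph{$r$-dual}, for a positive integer $r$, if $DU-UD=rI$. If moreover $G_1=G_2$ and there are no multiple edges, it is an \emph{$r$-differential poset}.

We abbreviate $a=a_1$. We write $x\to y$ if $a(x,y)>0$, and $x\lessdot y$ if $a_2(x,y)>0$. Thus $\lessdot$ is the cover relation of a graded poset $(P,\le)$, with M\"obius function $\mu$. Put
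\[
u(y)=\sum_{y'}a(y,y'),\qquad d(y)=\sum_{x}a(x,y).
\]
For an operator $X$, let $X(x,y)$ be the coefficient of $x$ in $Xy$, and let $X_k$ be the component of $X$ that lowers rank by $k$. The symbol $[\,\cdot\,]$ is $1$ if the enclosed statement holds and $0$ otherwise.

\subsection{The two deformations}
We use the operators
\[
Ly=d(y)\,y,\qquad Sy=(-1)^{\rho(y)}y,\qquad Zy=\sum_{x\le y}x,\qquad N=SZ^{-1}S .
\]
Then $N(x,y)=(-1)^{\rho(y)-\rho(x)}\mu(x,y)$. Let $M$ have entries $M(x,y)=|\mu(x,y)|$, and put $\Delta=M-N$. The entries of $\Delta$ are nonnegative, and $\mu$ alternates exactly when $\Delta=0$. An interval of length two with $m\ge1$ middle elements has M\"obius value $m-1$, so
\begin{equation}\label{eq:low}
\Delta_0=\Delta_1=\Delta_2=0 .
\end{equation}

\begin{definition}
The \emph{M\"obius deformation} $\tG$ has operators $\tU=U+L$ and $\tD=M-I$. It is \emph{dual filtered} if \eqref{eq:ore} holds. The \emph{signed M\"obius deformation} has operators $\tU$ and $N-I$.
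\end{definition}

Loops are counted with multiplicity, as they are for shifted shapes in \cite{PP}.

\begin{remark}
The definition in \cite{PP} allows any relation $\tD\tU-\tU\tD=\alpha I+\beta\tD$. Applying it to $\zero$ and to an atom $y$, and taking the coefficient of $\zero$, gives $\alpha=u(\zero)$ and $\beta=d(y)+\sum_{y'}a(y,y')|\mu(\zero,y')|$. If $r=1$, which is the setting of \cite{PP}, or if $G$ is a differential poset, both numbers equal $r$. In these cases the two definitions agree.
\end{remark}

\section{Balanced graphs}\label{sec:bal}

\subsection{The definition}
For $x,y\in P$ put
\[
A(x,y)=\sum_{y'\ge x}a(y,y'),\qquad B(x,y)=\sum_{x'\le y}a(x',x).
\]

\begin{definition}
The graph $G$ is \emph{balanced} if
\begin{enumerate}
\item[(B1)] $G_2$ has no multiple edges, and $x\to y$ implies $x\lessdot y$;
\item[(B2)] $A(x,y)=B(x,y)$ whenever $x\not\le y$.
\end{enumerate}
\end{definition}

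\subsection{Passing to the zeta operator}
Write $R(X)=X\tU-\tU X-rX$. Relation \eqref{eq:ore} says $R(M)=0$ for the M\"obius deformation and $R(N)=0$ for the signed one. If $X$ is one of $M,N,\Delta$, then $R(X)$ has no component that raises rank, and for $k\ge0$
\begin{equation}\label{eq:Rk}
R(X)_k=X_{k+1}U-UX_{k+1}+X_kL-LX_k-rX_k .
\end{equation}
Since $S\tU S=L-U$ and $SNS=Z^{-1}$, we have
\begin{equation}\label{eq:F}
F:=ZS\,R(N)\,SZ=Z(U-L)-(U-L)Z-rZ .
\end{equation}
The entries of this operator are
\begin{equation}\label{eq:Fxy}
F(x,y)=A(x,y)-B(x,y)+[x\le y]\,\bigl(d(x)-d(y)-r\bigr).
\end{equation}
As $Z$ is invertible and $Z_0=I$, the operator $F$ vanishes exactly when $R(N)$ does. More precisely,
\begin{equation}\label{eq:lead}
\text{if $R(N)_j=0$ for $j<k$, then $F_j=0$ for $j<k$ and $F_k=(-1)^kR(N)_k$.}
\end{equation}

We need three lemmas.

\begin{lemma}\label{lem:rigid}
Let $X$ have nonnegative entries. Suppose that $X\zero=0$, and that $XUy=0$ for every vertex $y$ with $Xy=0$. Then $X=0$.
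\end{lemma}

\begin{proof}
If $XUy=0$, then nonnegativity gives $Xy'=0$ for all $y\to y'$. Every vertex can be reached from $\zero$ in $G_1$.
\end{proof}

\begin{lemma}\label{lem:comp}
If {\rm(B1)} holds, then $F(x,y)=0$ for all $x\le y$.
\end{lemma}

\begin{proof}
By (B1), the diagonal entries of $DU-UD=rI$ read $u(y)-d(y)=r$. Also by (B1), $A(x,y)=u(y)$ and $B(x,y)=d(x)$ for $x\le y$. Substitute into \eqref{eq:Fxy}.
\end{proof}

\begin{lemma}\label{lem:local}
If $\tG$ is dual filtered, then $F_0=F_1=0$. If $F_0=F_1=0$, then {\rm(B1)} holds.
\end{lemma}

\begin{proof}
By \eqref{eq:low} and \eqref{eq:Rk}, $R(M)$ and $R(N)$ have the same components in degrees $0$ and $1$. The first claim now follows from \eqref{eq:lead}.

Assume $F_0=F_1=0$. The equation $F_0=0$ says $Z_1U-UZ_1=rI$, so $D-Z_1$ commutes with $U$. It has nonnegative entries and kills $\zero$. By Lemma \ref{lem:rigid} it is zero, that is, $G_2$ has no multiple edges.

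Suppose that $y\to y'$ but $y\not\le y'$, with $\rho(y)$ as small as possible. Choose $z\lessdot y'$. Then $z\ne y$, so $(UD)(z,y)=(DU)(z,y)>0$. Hence there is $x\lessdot y$ with $x\to z$. By minimality $x\lessdot z$, and so $x\le y'$. Minimality also gives $B(y,y)=d(y)$ and $B(x,y)=d(x)$. The equations $F(y,y)=F(x,y)=0$ therefore become
\[
A(y,y)=d(y)+r=A(x,y).
\]
But $A(x,y)$ counts every edge counted by $A(y,y)$, and the edge $y\to y'$ as well. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, parts (1) and (2)]
If $G$ is balanced, then $F=0$ by \eqref{eq:Fxy} and Lemma \ref{lem:comp}. If $F=0$, then (B1) holds by Lemma \ref{lem:local} and (B2) holds by \eqref{eq:Fxy}. This proves (1).

The three conditions in (2) are now $R(M)=0$, $R(N)=0$ and $M=N$. The last one together with either of the others gives the remaining one. If $R(M)=R(N)=0$, then $R(\Delta)=0$, that is,
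\[
\Delta Uy=\bigl(\tU+r-d(y)\bigr)\Delta y\qquad(y\in P).
\]
Lemma \ref{lem:rigid} gives $\Delta=0$.
\end{proof}

\subsection{When the signs are forced}
For weighted differential posets, relation \eqref{eq:ore} by itself determines the signs of $\mu$.

\begin{proposition}\label{prop:same}
Suppose that $x\to y$ if and only if $x\lessdot y$. Then $\tG$ is dual filtered if and only if $G$ is balanced and $\mu$ alternates.
\end{proposition}

\begin{proof}
By part (2) of Theorem \ref{thm:main}, it suffices to show that $R(M)=0$ implies $\Delta=0$. Otherwise, let $k\ge3$ be least with $\Delta_k\neq0$. Since $R(N)=-R(\Delta)$, equations \eqref{eq:Rk} and \eqref{eq:lead} give
\[
F_{k-1}=\pm(\Delta_kU-U\Delta_k).
\]
Choose $x,y'$ with $\Delta_k(x,y')>0$ and $\rho(y')$ minimal, and then $y$ with $x\le y\lessdot y'$. We have $\Delta_ky=0$, while $(\Delta_kU)(x,y)>0$ because $y\to y'$. Thus $F(x,y)\ne0$, contrary to Lemmas \ref{lem:local} and \ref{lem:comp}.
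\end{proof}

\begin{problem}\label{prob}
Is there an unbalanced $r$-dual graded graph whose M\"obius deformation is dual filtered?
\end{problem}

Such a graph would satisfy (B1), and it would satisfy (B2) for $\rho(y)-\rho(x)\le1$. It would lie outside all the classes in Theorem \ref{thm:main}(3) and Proposition \ref{prop:same}.

\section{Lattices and trees}\label{sec:lt}

\subsection{Lattices}

\begin{theorem}\label{thm:lattice}
If $(P,\le)$ is a lattice, the following are equivalent:
\begin{enumerate}
\item[(i)] $\tG$ is dual filtered;
\item[(ii)] $G$ is balanced;
\item[(iii)] {\rm(B1)} holds;
\item[(iv)] $G_2$ has no multiple edges, and $x\to y$ if and only if $x\lessdot y$.
\end{enumerate}
When they hold, the lattice is modular.
\end{theorem}

\begin{proof}
Each of (i), (ii), (iv) implies (iii), the first by Lemma \ref{lem:local}. Assume (iii). For $x\not\le y$ we have $A(x,y)=a(y,x\vee y)$ and $B(x,y)=a(x\wedge y,x)$, so (B2) reads
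\begin{equation}\label{eq:persp}
a(x\wedge y,x)=a(y,x\vee y).
\end{equation}
When $\rho(x)=\rho(y)$, this is an off-diagonal entry of $DU-UD=rI$. We reduce the general case to that one.

Suppose the left side is positive. Take a chain $x\wedge y=y_0\lessdot\dots\lessdot y_k=y$ and put $x_i=x\vee y_i$. If $a(y_i,x_i)>0$, then $x_i$ and $y_{i+1}$ are covers of $y_i$, distinct because $x\not\le y$. Their meet is $y_i$ and their join is $x_{i+1}$, so $a(y_{i+1},x_{i+1})=a(y_i,x_i)$. By induction \eqref{eq:persp} holds. If the right side is positive, argue in the same way with a chain from $x\vee y$ down to $x$ and its meets with $y$. This proves (ii).

Next let $y\lessdot z$. On a path from $\zero$ to $z$ in $G_1$, let $x$ be the first vertex with $x\not\le y$. Then $B(x,y)>0$ and $x\vee y=z$, so $y\to z$ by \eqref{eq:persp}. This proves (iv).

Now \eqref{eq:persp} shows that $x\wedge y\lessdot x$ if and only if $y\lessdot x\vee y$. So every interval is upper and lower semimodular, hence modular. The M\"obius function of a finite semimodular lattice alternates \cite[Proposition 3.10.1]{EC1}, and (i) follows from Theorem \ref{thm:main}(2).
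\end{proof}

\subsection{Trees}
Suppose that $G_1$ is a \emph{tree}, meaning that $d(y)=1$ for all $y\ne\zero$. Write $\pi y$ for the vertex with $\pi y\to y$, and call $y$ a \emph{child} of $\pi y$.

\begin{theorem}\label{thm:tree}
If $G_1$ is a tree, then $\tG$ is dual filtered if and only if $G$ is balanced. In that case every interval of $(P,\le)$ is shellable.
\end{theorem}

Both conditions imply (B1), so we assume (B1) for the rest of this section.

\begin{lemma}\label{lem:support}
If $x\not\le t$, then some child of $t$ lies above $x$ if and only if $\pi x\le t$. The map $\pi$ preserves order on $P\setminus\{\zero\}$.
\end{lemma}

\begin{proof}
Let $k=\rho(t)+1-\rho(x)$. The first claim is clear for $k\le0$. For $k\ge1$ we have $D^kU=UD^k+krD^{k-1}$ and $D^{k-1}(x,t)=0$. Hence $(D^kU)(x,t)$ is positive exactly when $(UD^k)(x,t)$ is, which is the claim.

Let $\zero\ne x\le y$. If $x\le\pi y$, then $\pi x\le\pi y$ by (B1). Otherwise apply the first claim to $t=\pi y$.
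\end{proof}

Call $t$ \emph{good} if no $x\not\le t$ lies below two children of $t$. By Lemma \ref{lem:support}, $G$ is balanced exactly when every vertex is good.

\begin{lemma}\label{lem:lift}
Let $x\not\le t$ and $\pi x\le t$. For each good $s\in[\pi x,t]$, let $\sigma(s)$ be the unique child of $s$ above $x$. Then $\sigma$ preserves order. If all of $[\pi x,t]$ is good, then $\pi:[x,\sigma(t)]\to[\pi x,t]$ is an isomorphism with inverse $\sigma$.
\end{lemma}

\begin{proof}
Let $s\le s'$. Then $\sigma(s)\not\le s'$, since $x\not\le t$. By Lemma \ref{lem:support}, some child of $s'$ lies above $\sigma(s)$. It lies above $x$, so it is $\sigma(s')$. Finally, if $z\in[x,\sigma(t)]$, then $\pi z\in[\pi x,t]$ and $z$ is a child of $\pi z$ above $x$. So $z=\sigma(\pi z)$.
\end{proof}

The labeling in the next proof is modeled on Bj\"orner's treatment of subword order \cite{Bj}, where a deletion is labeled by its position.

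\begin{lemma}\label{lem:shell}
If all vertices of rank less than $n$ are good, then every interval $[x,y]$ with $\rho(y)\le n$ is shellable.
\end{lemma}

\begin{proof}
Label a cover $z\lessdot y$ by $\ell(z,y)=\rho(y)$ if $z=\pi y$, and by $\ell(z,y)=\ell(\pi z,\pi y)$ otherwise. Thus $\ell(z,y)\le\rho(y)$, with equality only for edges of the tree. Read chains from the top, and call a chain \emph{falling} if its labels strictly decrease. We prove by induction on $\rho(y)$ that, for $x<y$,
\begin{quote}
$[x,y]$ has exactly one falling maximal chain; this chain is lexicographically largest; and it passes through $\pi y$ if $x\le\pi y$.
\end{quote}
Then $-\ell$ is an EL-labeling of the dual of each interval, which implies shellability \cite[\S5]{BW}.

If $x\not\le\pi y$, then $[x,y]$ contains no tree edge. The isomorphism $[x,y]\to[\pi x,\pi y]$ of Lemma \ref{lem:lift} therefore preserves labels, and the induction hypothesis applies.

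Let $x\le\pi y$. The step from $y$ to $\pi y$, followed by the falling chain of $[x,\pi y]$, is falling and lexicographically largest. It is the only falling chain through $\pi y$. Suppose that $y=y_0\gtrdot\dots\gtrdot y_k=x$ is falling and $y_1\neq\pi y$. Then $\ell(y_{i+1},y_i)\le\rho(y)-1-i<\rho(y_i)$, so the chain has no tree edge. Hence the vertices $t_i=\pi y_i$ form a falling chain from $\pi y$ to $\pi x$.

We have $x\le t_0$ and $x\not\le t_k$. Choose $i$ with $x\le t_i$ and $x\not\le t_{i+1}$. Then $\pi x\le\pi t_i$, so the induction hypothesis for $[\pi x,t_i]$ gives $t_{i+1}=\pi t_i$. Now $t_i$ and $y_{i+1}$ are both children of the good vertex $t_{i+1}$, and both lie above $x$. So $y_{i+1}=t_i=\pi y_i$, a contradiction.
\end{proof}

Shellability of the intervals of a graded poset has two standard consequences: $\mu$ alternates, and the open interval $(x,y)$ is connected when $\rho(y)-\rho(x)\ge3$.

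\begin{proof}[Proof of Theorem \ref{thm:tree}]
If $G$ is balanced, then all intervals are shellable by Lemma \ref{lem:shell}. So $\mu$ alternates, and Theorem \ref{thm:main}(2) applies.

Conversely, let $\tG$ be dual filtered. Let $\rho(t)=n$, and assume by induction that all vertices of lower rank are good. We show by downward induction on $\rho(x)$ that each $x\not\le t$ lies below at most one child of $t$. This is clear for $\rho(x)>n$. For $\rho(x)\in\{n-1,n\}$, Lemma \ref{lem:local} gives $A(x,t)=B(x,t)\le1$.

Let $\rho(x)\le n-2$, and let $x$ lie below some child of $t$. Then $\pi x\le t$, and $(\pi x,t)$ is connected by Lemma \ref{lem:shell}. For $s\in(\pi x,t)$, the vertex $\sigma(s)$ is not below $t$ and has larger rank than $x$. By Lemma \ref{lem:support} and the downward induction, it lies below exactly one child $\tau(s)$ of $t$. Since $\sigma$ preserves order, $\tau$ takes equal values on comparable elements. So $\tau$ is constant.

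Now let $y$ be any child of $t$ above $x$, and choose $x\lessdot z<y$. Then $\pi z\in(\pi x,t)$ and $z=\sigma(\pi z)$. Hence $y=\tau(\pi z)$ is the constant value of $\tau$.
\end{proof}

\section{Differential posets}\label{sec:diff}

Let $P$ be an $r$-differential poset. Two distinct elements have a common upper cover if and only if they have a common lower cover, and both covers are then unique \cite[\S1]{St}. The proof of Theorem \ref{thm:diff} turns on the following local property:
\begin{enumerate}
\item[(L)] if $\rho(y)=\rho(x)+1$ and $x$ covers two distinct elements below $y$, then $x\le y$.
\end{enumerate}

\begin{lemma}\label{lem:L}
Property {\rm(L)} holds if $F_1=0$. It also holds if $P$ has no double crown.
\end{lemma}

\begin{proof}
Take a violation of (L) with $\rho(y)$ minimal. Thus $x\not\le y$, and there are $x'\neq x''$ covered by $x$ and elements $y',y''$ with $x'\lessdot y'\lessdot y$ and $x''\lessdot y''\lessdot y$. Neither $y'$ nor $y''$ is $x$, and $x$ is the only common upper cover of $x',x''$. So $x''\not\le y'$ and $x'\not\le y''$, and in particular $y'\ne y''$. Let $z'$ be the common upper cover of $x,y'$, and $z''$ that of $x,y''$. Both differ from $y$.

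The elements $y$ and $z'$ cover $y'$ and lie above $x''$, so $A(x'',y')\ge2$. If $F_1=0$, then $B(x'',y')\ge2$. Thus $(x'',y')$ is a lower violation of (L), a contradiction. This proves the first claim.

For the second, note that $z'\ne z''$, since $y$ is the only common upper cover of $y',y''$. The common lower cover of $y',y''$ is neither $x'$ nor $x''$. So $x,y',y''$ form a double crown.
\end{proof}

Call an order ideal $K$ \emph{closed} if it contains every element of $P$ that covers two distinct elements of $K$. Intersections of closed ideals are closed. In a closed ideal, two distinct upper covers of an element have a common upper cover. By the diamond lemma, applied to chains starting at $\zero$, we get:
\begin{equation}\label{eq:directed}
\text{any two elements of a closed ideal $K$ have an upper bound in $K$.}
\end{equation}

The next lemma is close in spirit to the local-to-global theorem for modular graphs in \cite{CCHO}.

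\begin{lemma}\label{lem:global}
If {\rm(L)} holds, then $P$ is a lattice.
\end{lemma}

\begin{proof}
We first show by induction on $\rho(y)$ that $[\zero,y]$ is closed. If it is not, choose $x\not\le y$ of maximal rank that covers two distinct elements $x',x''\le y$. Choose $x'\le y'\lessdot y$ and $x''\le y''\lessdot y$. The ideals $[\zero,y']$ and $[\zero,y'']$ are closed and do not contain $x$. Hence
\[
x''\not\le y'\qquad\text{and}\qquad x'\not\le y''.
\]
In particular $y'\neq y''$. Let $t$ be the common lower cover of $y',y''$, and $s$ that of $x',x''$. Both lie in the closed ideal $[\zero,y']\cap[\zero,y'']$, in which $t$ is maximal. By \eqref{eq:directed}, $s\le t$. If $s=t$, then $x'=y'$ and $x''=y''$, so $x=y$, which is false. So we can choose $s\lessdot s_1\le t$.

Neither $x'$ nor $x''$ is below $t$, so both differ from $s_1$. Let $x_1'$ be the common upper cover of $s_1,x'$, and $x_1''$ that of $s_1,x''$. Closedness gives $x_1'\le y'$ and $x_1''\le y''$, and so $x_1'\ne x_1''$. These two elements cover $s_1$, so they have a common upper cover $x_1$, of rank $\rho(x)+1$. By the choice of $x$ we have $x_1\le y$. By (L) we have $x\le x_1$. This contradicts $x\not\le y$.

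Now each intersection $[\zero,y]\cap[\zero,z]$ is finite and closed, so it has a greatest element by \eqref{eq:directed}. Thus meets exist. Since $P$ itself is closed, any two elements have an upper bound, and joins exist as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:diff}]
Each of (i) and (ii) implies $F_1=0$. By Lemmas \ref{lem:L} and \ref{lem:global}, each of (i), (ii), (iv) therefore implies (iii).

Assume (iii). Theorem \ref{thm:lattice} gives (i) and (ii). Suppose that $x_1,x_2,x_3$ form a double crown. Then $x_1=(x_1\wedge x_2)\vee(x_1\wedge x_3)\le x_2\vee x_3$, so $x_2\vee x_3$ covers all three elements. The three common upper covers then coincide, a contradiction. This gives (iv).
\end{proof}

Theorems \ref{thm:lattice}, \ref{thm:tree} and \ref{thm:diff} together prove part (3) of Theorem \ref{thm:main}. With Byrnes's theorem that $\Y$ and $\YF$ are the only $1$-differential lattices \cite[Theorem 1.3]{By}, we obtain the following.

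\begin{corollary}
The M\"obius deformation of a $1$-differential poset is dual filtered if and only if the poset is isomorphic to $\Y$ or $\YF$.
\end{corollary}

\section{Major examples: decorated Young lattices}\label{sec:DY}

\subsection{The definition}
Fix an alphabet of $r\geq1$ letters.

\begin{definition}
A \emph{decorated partition} $(\lambda;w_1,w_2,\dots)$ is a partition $\lambda$ together with words $w_i$ of length $\lambda_{2i-1}-\lambda_{2i}$. Its rank is $|\lambda|$. The poset $\DY_r$ consists of all decorated partitions. Its covers are given by the following moves, allowed whenever the new shape is a partition:
\begin{itemize}
\item add a box to row $2i-1$ and append any letter to $w_i$;
\item add a box to row $2i$ and delete the last letter of $w_i$.
\end{itemize}
\end{definition}

For $r=1$ the words carry no information, and $\DY_1=\Y$. We omit trailing empty words from the notation.

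\begin{example}
Take the alphabet $\{a,b\}$. The element $(31;ab)$ has five upper covers,
\[
(41;aba),\quad(41;abb),\quad(32;a),\quad(311;ab,a),\quad(311;ab,b),
\]
and three lower covers, $(21;a)$, $(3;aba)$ and $(3;abb)$. The rank sizes of $\DY_2$ begin $1,2,5,12,26,56$.
\end{example}

\subsection{The differential property}

\begin{lemma}\label{lem:DYdiff}
The poset $\DY_r$ is $r$-differential.
\end{lemma}

\begin{proof}
Write $U=\sum_jU^{(j)}$ and $D=\sum_jD^{(j)}$, where $U^{(j)}$ adds a box to row $j$ and $D^{(j)}$ removes one. These sums are finite on each vertex. When they do not vanish, $U^{(2i-1)}$ and $D^{(2i)}$ act on $w_i$ in the same way, by summing over all ways to append a letter. Likewise $U^{(2i)}$ and $D^{(2i-1)}$ both delete the last letter of $w_i$.

Let $j\ne k$. Adding a box to row $k$ and removing one from row $j$ is possible in one order exactly when it is possible in the other. The two steps either act on different words, or act on one word in the same way. Hence $D^{(j)}U^{(k)}=U^{(k)}D^{(j)}$.

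Next we claim that
\[
D^{(1)}U^{(1)}=rI,\qquad D^{(j+1)}U^{(j+1)}=U^{(j)}D^{(j)}\quad(j\ge1).
\]
Appending each letter in turn and deleting it again is multiplication by $r$, which gives the first equation. Both sides of the second vanish unless $\lambda_j>\lambda_{j+1}$, so assume this inequality. If $j=2i-1$, both sides sum over all ways to replace the last letter of $w_i$ by an arbitrary letter. If $j=2i$, the left side appends a letter to $w_{i+1}$ and deletes it, and the right side does the same to $w_i$. Both are then multiplication by $r$. The sum for $DU-UD$ now telescopes to $rI$.
\end{proof}

\subsection{The lattice property}
We first consider a single pair of rows. Let $Q$ be the set of pairs $x=(m,w)$, with $m\ge0$ an integer and $w$ a word. Order it by the covers
\[
(m,w)\lessdot(m,wc)\lessdot(m+1,w)\qquad\text{for all letters $c$}.
\]
Put $\lo(x)=m$ and $\hi(x)=m+|w|$. Both functions preserve order. The poset $Q$ belongs to the circle of modular lattices attached to trees and affine buildings (see \cite{Hi}), but what we need is easy to prove directly.

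\begin{lemma}\label{lem:Q}
Any $x,x'\in Q$ have a join, and $\hi(x\vee x')=\max(\hi(x),\hi(x'))$.
\end{lemma}

\begin{proof}
For $x=(m,w)$ and $k\ge m$, let $x\langle k\rangle$ be the prefix of $w$ of length $\max(0,\hi(x)-k)$. Then
\[
x\le(k,v)\iff k\ge m\text{ and $x\langle k\rangle$ is a prefix of $v$}.
\]
Indeed, a saturated chain from $x$ to $(k,v)$ makes exactly $k-m$ deletions, so it leaves $x\langle k\rangle$ untouched. Conversely, make $k-m$ deletions, first appending a letter whenever the word is empty, and then append the rest of $v$.

Let $h=\max(\hi(x),\hi(x'))$. Let $k_0\ge\max(\lo(x),\lo(x'))$ be least such that one of $x\langle k_0\rangle$, $x'\langle k_0\rangle$ is a prefix of the other. Both words are empty at $k=h$, so $k_0\le h$. Let $z=(k_0,v)$, where $v$ is the longer of the two words.

For $k<k_0$, no element $(k,v')$ lies above both $x$ and $x'$. For $k\ge k_0$, the word $z\langle k\rangle$ is the longer of $x\langle k\rangle$ and $x'\langle k\rangle$, and the other is a prefix of it. So the elements above $z$ are exactly those above both $x$ and $x'$. Finally $\hi(z)=k_0+(h-k_0)=h$.
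\end{proof}

\begin{lemma}\label{lem:DYlat}
The poset $\DY_r$ is a lattice.
\end{lemma}

\begin{proof}
Putting $x_i=(\lambda_{2i},w_i)$ identifies $\DY_r$ with the set of sequences $(x_1,x_2,\dots)$ in $Q$, eventually equal to the minimum of $Q$, such that
\begin{equation}\label{eq:inter}
\lo(x_i)\ge\hi(x_{i+1})\qquad(i\ge1).
\end{equation}
A cover in $\DY_r$ replaces one term by a cover in $Q$.

We claim that the order of $\DY_r$ is the termwise order. Let $(x_i)<(y_i)$ termwise. Take the least $i$ with $x_i\ne y_i$, and replace $x_i$ by some $x_i'$ with $x_i\lessdot x_i'\le y_i$. This preserves \eqref{eq:inter}, because $\lo(x_i')\ge\lo(x_i)$ and, for $i>1$,
\[
\hi(x_i')\le\hi(y_i)\le\lo(y_{i-1})=\lo(x_{i-1}).
\]
Repeating the step gives a chain of covers from $(x_i)$ to $(y_i)$, which proves the claim.

For any two sequences satisfying \eqref{eq:inter}, Lemma \ref{lem:Q} gives
\[
\lo(x_i\vee y_i)\ge\max(\lo(x_i),\lo(y_i))\ge\max(\hi(x_{i+1}),\hi(y_{i+1}))=\hi(x_{i+1}\vee y_{i+1}).
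\]
So the termwise join lies in $\DY_r$. A poset with joins, a minimum and finite principal ideals also has meets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:new}]
By Lemmas \ref{lem:DYdiff} and \ref{lem:DYlat}, $\DY_r$ is an $r$-differential lattice. Its M\"obius deformation is dual filtered by Theorem \ref{thm:diff}.

The number of decorations of $\lambda$ is $r$ raised to the number of columns of $\lambda$ of odd height. This gives the generating function. Its coefficient of $t^4$ is $r^4+2r^2+2$. The rank generating function of $\YF_r$ is $(1-rt-t^2)^{-1}$ \cite[\S5]{St}, with coefficient $r^4+3r^2+1$. These differ for $r\ge2$.

Suppose that $\DY_r=L_1\times L_2$, and regard both factors as ideals. An element with only one lower cover lies in one of the factors. Say the atom $(1;a)$ lies in $L_1$, and let $b\ne a$ be another letter. The elements $(2;aa)$ and $(2;ab)$ cover only $(1;a)$, so they lie in $L_1$. So does their join $(21;a)$. This element is above the shape $(1,1)$, which is above every atom. Hence $L_2$ is trivial.
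\end{proof}

\begin{example}
In the M\"obius deformation of $\DY_r$ there are $r-1$ down edges from the shape $(1,1)$ to the empty shape, and $r$ down edges from $(21;a)$ to $(1;a)$. For $r=1$ this agrees with the rook strip rule of \cite[\S4.2]{PP}.
\end{example}

\section{Other examples}\label{sec:other}

\subsection{Chains of submodules}
Let $O$ be a discrete valuation ring with fraction field $K$ and residue field of size $q$. Let $H_0=(K/O)^n$. Define $\mathbb{H}(O,n)$ to be the set of sequences $H_1\supseteq H_2\supseteq\cdots$ of finite length submodules of $H_0$, eventually zero, ordered termwise. For $O=\mathbb{Z}_p$ these are chains of finite abelian $p$-groups. For $n=1$ we recover $\Y$.

\begin{theorem}
Let $r=1+q+\dots+q^{n-1}$. Then $\mathbb{H}(O,n)$ is an $r$-differential lattice, so its M\"obius deformation is dual filtered. For $n\ge2$ it is not a product of two nontrivial lattices, and it is isomorphic to neither $\YF_r$ nor $\DY_r$.
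\end{theorem}

\begin{proof}
Termwise sums and intersections make $\mathbb{H}(O,n)$ a modular lattice. If one sequence is below another, we may enlarge the first term in which they differ by one composition factor. So the covers change a single term by a single composition factor, and the rank is the total length.

The upper covers that change $H_i$ correspond to the minimal submodules of $H_{i-1}/H_i$. The lower covers that change $H_i$ correspond to the maximal submodules of $H_i/H_{i+1}$. A finite length $O$-module is a direct sum of some number $k$ of nonzero cyclic modules. It has $(q^k-1)/(q-1)$ minimal submodules, and equally many maximal ones. Hence the number of upper covers minus the number of lower covers is the number of minimal submodules of $H_0/H_1$.

The preimage of $H_1$ in $K^n$ is free of rank $n$, so $H_0/H_1\cong H_0$, and this number is $r$. This gives the diagonal entries of $DU-UD=rI$. The other entries vanish by modularity.

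Let $n\ge2$. The atoms are the points of a projective space, so the join of any two of them lies above a third. This is impossible for atoms from different factors of a product. Finally, an atom $(C,0,\dots)$ is covered by $(C,C,0,\dots)$ and by $r\ge2$ elements of the form $(C',0,\dots)$. The join of these covers has rank at least $4$. In $\YF_r$ and in $\DY_r$, the covers of an atom have a join of rank $3$.
\end{proof}

\subsection{The graphs of Patrias and Pylyavskyy}

\begin{example}
The lattices $\Y$ and $\YF$ satisfy (B1). So does the lattice of shifted shapes, when the doubled edges are placed in $G_1$. Theorem \ref{thm:lattice} thus contains the three M\"obius deformation theorems of \cite{PP}. If the doubled edges are placed in $G_2$, then (B1) fails, which explains why the two graphs are interchanged in \cite[\S5.2]{PP}. The theorem applies equally to every positively weighted lattice with a minimum in the catalogue \cite[\S2.3]{W1}, such as the lattice of partitions with at most $k$ rows.
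\end{example}

\begin{example}
In the binary tree example \cite[\S7.1]{PP}, the vertices other than $\zero$ can be viewed as binary words. The graph $G_1$ appends a letter, and $\le$ is subword order. If $x$ is a subword of $tc$ but not of $t$, then $x$ ends in $c$. So every vertex is good, and Theorem \ref{thm:tree} applies.
\end{example}

\begin{example}
For the permutation graphs of \cite[\S7.3]{PP} we have $12\to231$, but $231$ covers only $21$. For the tableau graphs of \cite[\S7.2]{PP}, write a tableau as the list of its rows. Then $12/3\to12/34$, but $12/34$ covers only $13/2$ in the Schensted graph. In both cases (B1) fails, so by Lemma \ref{lem:local} the deformation is not dual filtered.
\end{example}

\section{An enumerative theorem via up-down calculus}\label{sec:enum}

Let $g_n(y)$ be the coefficient of $y$ in $\tU^n\zero$. In $\Y$ this counts the standard set-valued tableaux of shape $y$ with $n$ entries. Let $\zeta_y(k)=Z^k(\zero,y)$ be the number of multichains $\zero=x_0\le x_1\le\dots\le x_k=y$.

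\begin{theorem}
In a balanced $r$-dual graded graph, for all $n,k\ge1$,
\[
\sum_{y}(-1)^{n-\rho(y)}\,g_n(y)\,\zeta_y(k)=(rk)^n .
\]
\end{theorem}

\begin{proof}
The left side is the coefficient of $\zero$ in $Z^k(U-L)^n\zero$. Since $F=0$, equation \eqref{eq:F} gives $Z(U-L)=(U-L+r)Z$. Therefore
\[
Z^k(U-L)^n\zero=(U-L+rk)^nZ^k\zero=(U-L+rk)^n\zero .
\]
The vertex $\zero$ does not occur in the image of $U-L$, so its coefficient here is $(rk)^n$.
\end{proof}

If $\tG$ is dual filtered, the same computation with $M$ and $\tU$ gives $\sum_y g_n(y)M^k(\zero,y)=(rk)^n$. For $r=1$ this is equivalent, by inclusion--exclusion, to the count by Stirling numbers in \cite[\S8]{PP}.

\end{document}
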